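# A short proof of the Tilli–Zucco theorem on Dirichlet regions of prescribed length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilli and Zucco found the Γ-limit, as $L\to\infty$, of the problem of maximizing the first eigenvalue of a weighted $p$-Laplacian over connected Dirichlet regions of length at most $L$. We give a short elementary proof of their theorem in full generality. Parallel lines with an offset chosen by averaging give a recovery sequence for an arbitrary measure in one step. The opposite inequality comes from comparing two averages of a monotone function. No cell problem, homogenization, density argument, coarea formula or eigenfunction is needed.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with Lipschitz boundary. Let $\rho,\sigma$ be continuous and positive on $\overline\Omega$, and let $1\le p<\infty$. For a nonempty open set $A\subset\Omega$ put

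$$
\lambda(A)=\inf_{0\ne u\in W^{1,p}_0(A)}\frac{\int_A\sigma|\nabla u|^p}{\int_A\rho|u|^p}.
$$

We write $\lambda_p(A)$ for the same quantity with $\rho=\sigma=1$, which is defined for every nonempty bounded open set. Area is denoted by $|\cdot|$, and *length* means the Hausdorff measure $\mathcal H^1$. A *continuum* is a nonempty compact connected set.

Let $\mathcal A_L$ be the class of continua $\Sigma\subset\overline\Omega$ with $0<\mathcal H^1(\Sigma)\le L$. Each such $\Sigma$ is the support of the probability measure $\mu_\Sigma=\mathcal H^1|_\Sigma/\mathcal H^1(\Sigma)$. On the space $\mathcal P(\overline\Omega)$ of Borel probability measures define

$$
F_L(\mu)=\begin{cases}L^p/\lambda(\Omega\setminus\Sigma)&\text{if }\mu=\mu_\Sigma\text{ with }\Sigma\in\mathcal A_L,\\ \infty&\text{otherwise.}\end{cases}
$$

Finally, set

$$
\Lambda_1=2,\qquad \Lambda_p=(p-1)\Big(\frac{2\pi}{p\sin(\pi/p)}\Big)^p\quad(p>1).
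$$

**Theorem** (Tilli–Zucco [11, Theorem 1.2]). *As $L\to\infty$, the functionals $F_L$ Γ-converge in the weak\* topology of $\mathcal P(\overline\Omega)$ to*

$$
F(\mu)=\frac1{\Lambda_p}\operatorname*{ess\,sup}_{x\in\Omega}\frac{\rho(x)}{\sigma(x)f(x)^p},
$$

*where $f$ is the density of the absolutely continuous part of $\mu$.*

### Previous work

The proof in [11] follows the scheme of Mosconi–Tilli [7] and Buttazzo–Santambrogio [2]. It has five stages.

1. An area bound for neighbourhoods of continua is quoted from [7, 10]. It is turned into an eigenvalue bound using the coarea formula, repeated integration by parts and the shape of the one-dimensional eigenfunction. The case $p=1$ is treated separately.
2. The Γ-liminf inequality is proved in terms of a constant $\theta_p$, defined by an asymptotic cell problem.
3. Recovery sequences for piecewise constant densities are built by periodically repeating a nearly optimal tile. This requires counting the tiles cut by $\partial\Omega$.
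4. Piecewise constant densities are shown to be dense in energy.
5. The constant $\theta_p$ is computed using combs.

Later papers treat anisotropic operators with $p=2$ [12] and sub-homogeneous Poincaré–Sobolev constants [13]. They use the estimate or the method of stage 1, and they also build recovery sequences from tiles. In [12] the eigenvalue bound is applied directly on small squares, without a cell constant, and we do the same. I know of no other proof of the theorem.

Testing with a function of the distance to the boundary is the classical method of interior parallels. See Pólya [8], and [1, 3] for the $p$-Laplacian on convex sets.

### What is new

The contribution is the proof, which has two new steps.

* **Proposition 1** places a comb of any prescribed length in any bounded open set, and gives an eigenvalue bound with no error term. Cells cut by $\partial\Omega$ are therefore treated like all other cells, and singular measures like all other measures. This replaces stages 3–5.
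* **Lemma 3** obtains the eigenvalue bound of stage 1 from a single monotone comparison, for all $p\ge1$ at once.

The devices behind these steps, averaging over translates and decreasing rearrangement, are standard. We also prove the area bound that [11] quotes (Lemma 2), so no result of [11] or of the related papers is assumed.

### Classical facts used

**(A)** For $h>0$, the infimum of $\int_0^h|v'|^p\big/\int_0^h|v|^p$ over $0\neq v\in W_0^{1,p}(0,h)$ is $\Lambda_p/h^p$. For $p>1$ see [6]. For $p=1$, use $\int|v'|\ge2\max|v|$ and trapezoidal test functions.

**(B)** Any two points of a continuum of finite length are joined by a simple arc inside it. The arc length of a simple arc equals its $\mathcal H^1$ measure [4, Lemmas 3.12 and 3.2].

**(C)** If $Q$ is the open square of side $a$ centred at $x$, then $\mu(\overline Q)/|Q|\to f(x)$ as $a\to0$, for almost every $x\in\Omega$ [9, Theorem 7.14].

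We also use two immediate properties of $\lambda$ and $\lambda_p$. Shrinking the open set cannot lower the eigenvalue. The eigenvalue of a finite disjoint union of open sets is the least of their eigenvalues.

## 2. A comb in an arbitrary open set

**Proposition 1.** *Let $U\subset\mathbb R^2$ be nonempty, bounded and open, and let $\ell\ge0$. There is a relatively closed set $C\subset U$, each point of which is joined to $\partial U$ by a segment in $C\cup\partial U$, such that*

$$
\mathcal H^1(C)=\ell\qquad\text{and}\qquad\lambda_p(U\setminus C)\ge\Lambda_p\Big(\frac{\ell}{|U|}\Big)^p .
$$

*Proof.* If $\ell=0$, take $C=\emptyset$. Otherwise put $h=|U|/\ell$ and $C_\tau=U\cap\big((\tau+h\mathbb Z)\times\mathbb R\big)$. By Fubini's theorem,

$$
\frac1h\int_0^h\mathcal H^1(C_\tau)\,d\tau=\frac{|U|}h=\ell .
$$

Hence we can fix $\tau$ with $\mathcal H^1(C_\tau)\le\ell$.

A function $u\in C_c^\infty(U\setminus C_\tau)$, extended by zero, vanishes on vertical lines spaced $h$ apart. Apply (A) on each horizontal segment between consecutive lines and integrate. This gives $\int|\partial_1u|^p\ge\Lambda_ph^{-p}\int|u|^p$. So the eigenvalue bound holds for $C_\tau$, and it persists when we enlarge $C_\tau$.

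It remains to make up the length. Call a component of the intersection of $U$ with a vertical line a *chord*. Its endpoints lie on $\partial U$, and $C_\tau$ is a union of chords. Since $U$ contains a square, there are infinitely many further chords with lengths bounded away from zero. Add these one at a time until the total length is $\ell$, drawing the last one from an endpoint and only as far as needed. ∎

## 3. The matching upper bound

For $S\subset\mathbb R^2$ and $t>0$, let $S^t=\bigcup_{x\in S}B(x,t)$, where $B(x,t)$ is the open disc. This union does not change if $S$ is replaced by a dense subset.

The next lemma is a relative form of a known bound. See [7, Lemma 4.2] for continua, and [5] for the related Hotelling–Naiman inequality for curves.

**Lemma 2.** *If a continuum $\Sigma$ of finite length meets a closed set $E$, then*

$$
|\Sigma^t\setminus E^t|\le2t\,\mathcal H^1(\Sigma\setminus E)\qquad\text{for all }t>0 .
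$$

*Proof.* Slicing parallel to $y-x$ shows that $|B(y,t)\setminus B(x,t)|\le2t|y-x|$. So if $z=y_0,y_1,\dots,y_n$ lie in this order on a simple arc $\gamma$ with endpoint $z$, then

$$
\Big|\bigcup_kB(y_k,t)\setminus B(z,t)\Big|\le2t\sum_k|y_k-y_{k-1}|\le2t\,\mathcal H^1(\gamma).
$$

Letting the finite set $\{y_k\}$ increase to a dense subset of $\gamma$, we obtain

$$
|\gamma^t\setminus B(z,t)|\le2t\,\mathcal H^1(\gamma).\tag{1}
$$

Now let $x_1,x_2,\dots$ be dense in $\Sigma$, and put $E_0=E$. Given $E_{j-1}$, use (B) to follow an arc in $\Sigma$ from $x_j$ to $E$, and stop at its first point $z_j$ in $E_{j-1}$. Call the resulting arc $\gamma_j$ (it may be a single point), and put $E_j=E_{j-1}\cup\gamma_j$.

Since $B(z_j,t)\subset E_{j-1}^t$, inequality (1) gives $|E_j^t\setminus E_{j-1}^t|\le2t\,\mathcal H^1(\gamma_j)$. The sets $\gamma_j\setminus\{z_j\}$ are disjoint subsets of $\Sigma\setminus E$, and $\Sigma^t\subset\bigcup_jE_j^t$. Summing over $j$ proves the lemma. ∎

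**Lemma 3.** *Let $A\subset\mathbb R^2$ be nonempty, bounded and open, and let $d(x)=\operatorname{dist}(x,\mathbb R^2\setminus A)$. Suppose that*

$$
|\{x\in A:d(x)<t\}|\le2\ell t\qquad\text{for all }t>0.\tag{2}
$$

*Then $\lambda_p(A)\le\Lambda_p(\ell/|A|)^p$.*

*Proof.* Put $T=|A|/(2\ell)$ and fix $\kappa>\Lambda_p/(2T)^p$. It suffices to show that $\lambda_p(A)<\kappa$.

By (A) and density, there is a continuous piecewise affine function $v$ on $[0,2T]$, vanishing at both ends, with $\int_0^{2T}(|v'|^p-\kappa|v|^p)<0$. Reflecting $v$ if necessary, we may assume that the integral over $[0,T]$ is negative.

Sort the steps of $|v'|$ on $(0,T]$ into decreasing order. Call the resulting left-continuous step function $q$, extend it by zero to $(T,\infty)$, and put $g(t)=\int_0^tq$. Then

$$
\int_0^Tq^p=\int_0^T|v'|^p,\qquad g(t)\ge\int_0^t|v'|\ge|v(t)|\quad(0\le t\le T).
$$

Thus $\Phi=q^p-\kappa g^p$ satisfies $\int_0^T\Phi<0$. Moreover, $\Phi$ is bounded and *nonincreasing* on $(0,\infty)$.

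Each nonempty superlevel set $\{\Phi>y\}$ is therefore an interval with endpoints $0$ and some $t\le\infty$. By (2), which by continuity also holds with $d\le t$ in place of $d<t$,

$$
\frac{|\{x\in A:\Phi(d(x))>y\}|}{|A|}\le\min\Big\{\frac tT,1\Big\}=\frac1T\int_0^T\mathbf 1_{\{\Phi>y\}} .
$$

Integrating over $y>\inf\Phi$ gives

$$
\frac1{|A|}\int_A\Phi(d(x))\,dx\le\frac1T\int_0^T\Phi<0 .
$$

The function $u=g\circ d$ is Lipschitz and vanishes outside $A$, so $u\in W^{1,p}_0(A)$. Since $d$ is $1$-Lipschitz and $g$ is $q(t)$-Lipschitz near each $t>0$, we have $|\nabla u|\le q\circ d$ almost everywhere in $A$. Hence

$$
\int_A\big(|\nabla u|^p-\kappa u^p\big)\le\int_A\Phi\circ d<0,
$$

and so $\lambda_p(A)<\kappa$. ∎

**Proposition 4.** *For every open square $Q$ of side $a$ and every continuum $\Sigma\subset\mathbb R^2$ of finite length,*

$$
\lambda_p(Q\setminus\Sigma)\le\Lambda_p\Big(\frac{\mathcal H^1(\Sigma\cap Q)+3a}{|Q|}\Big)^p .
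$$

*Proof.* Let $E=\mathbb R^2\setminus Q$. Adding a segment of length at most $a$ if necessary, enlarge $\Sigma$ to a continuum $S$ that meets $E$. Put $A=Q\setminus S$, so that $|A|=|Q|$. By Lemma 2,

$$
|\{x\in A:d(x)<t\}|\le|Q\cap E^t|+|S^t\setminus E^t|\le4at+2t\big(\mathcal H^1(\Sigma\cap Q)+a\big).
$$

This is (2) with $\ell=\mathcal H^1(\Sigma\cap Q)+3a$. Since $\lambda_p(Q\setminus\Sigma)\le\lambda_p(A)$, Lemma 3 gives the claim. ∎

## 4. Proof of the theorem

Put $w=\sigma/\rho$ and pass to reciprocals, with $1/\infty=0$:

$$
J_L=\frac1{F_L},\qquad J(\mu)=\frac1{F(\mu)}=\Lambda_p\operatorname*{ess\,inf}_\Omega\,(wf^p).
$$

The weak\* topology on $\mathcal P(\overline\Omega)$ is metrizable. So we must prove the following for every $\mu\in\mathcal P(\overline\Omega)$, as $L\to\infty$ along any sequence.

* **(i)** If $\mu_L\rightharpoonup^*\mu$, then $\limsup J_L(\mu_L)\le J(\mu)$.
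* **(ii)** There are $\mu_L\rightharpoonup^*\mu$ with $\liminf J_L(\mu_L)\ge J(\mu)$.

The coefficients are uniformly continuous and bounded away from zero. Hence there is a function $\eta$, with $\eta(\delta)\to1$ as $\delta\to0$, such that

$$
\eta(\delta)^{-1}w(x)\lambda_p(A)\le\lambda(A)\le\eta(\delta)\,w(x)\lambda_p(A)\tag{3}
$$

for all $x\in\Omega$ and all nonempty open $A\subset\Omega\cap B(x,\delta)$.

### Proof of (i)

Let $Q\subset\Omega$ be an open square of side $a$ centred at $x$. If $\mu_L=\mu_\Sigma$ with $\Sigma\in\mathcal A_L$, then $\lambda(\Omega\setminus\Sigma)\le\lambda(Q\setminus\Sigma)$ and $\mathcal H^1(\Sigma\cap Q)\le L\mu_L(\overline Q)$. So (3) and Proposition 4 give

$$
J_L(\mu_L)\le\eta(a)\,\Lambda_p\,w(x)\Big(\frac{\mu_L(\overline Q)+3a/L}{|Q|}\Big)^p .
$$

For any other $\mu_L$ this holds as well, because the left side is zero. Since $\overline Q$ is closed, $\limsup\mu_L(\overline Q)\le\mu(\overline Q)$. Therefore

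$$
\limsup_{L\to\infty}J_L(\mu_L)\le\eta(a)\,\Lambda_p\,w(x)\Big(\frac{\mu(\overline Q)}{|Q|}\Big)^p .
$$

By (C), the right side tends to $\Lambda_pw(x)f(x)^p$ as $a\to0$, for almost every $x\in\Omega$. Taking the essential infimum proves (i).

### Proof of (ii)

We cut $\Omega$ into small cells and give each cell a comb whose length is proportional to its $\mu$-mass.

**Construction.** Fix a continuum $K$ of finite length with $\partial\Omega\subset K\subset\overline\Omega$. One exists because the Lipschitz boundary has finite length and finitely many components, each of which can be joined to a fixed point of $\Omega$ by a polygonal path in $\overline\Omega$.

Take a square grid of mesh $s=L^{-1/2}$. Let $G$ be the union of $K$ and the part of the grid lines lying in $\overline\Omega$. Moving along a grid line from a point of $\Omega$, one eventually reaches $\partial\Omega$, so $G$ is a continuum. Its length is $O(1/s)=O(\sqrt L)$. Hence the remaining length

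$$
M=L-\mathcal H^1(G)
$$

satisfies $M/L\to1$. We take $L$ large enough that $M>0$.

Let $U_1,\dots,U_N$ be the nonempty intersections of $\Omega$ with the open grid squares. They are disjoint, their boundaries lie in $G$, and their closures cover $\overline\Omega$. The sets $V_i=\overline{U_i}\setminus\bigcup_{j<i}\overline{U_j}$ partition $\overline\Omega$ and satisfy $U_i\subset V_i\subset\overline{U_i}$. Put $m_i=\mu(V_i)$, so that $\sum_i m_i=1$.

Let $C_i\subset U_i$ be the set given by Proposition 1 with $\ell=Mm_i$, and define

$$
\Sigma_L=G\cup C_1\cup\dots\cup C_N .
$$

This set is compact and connected, because each $C_i\cup\partial U_i$ is closed and joins every point of $C_i$ to $\partial U_i\subset G$. Its length lies between $M$ and $L$. Thus $\Sigma_L\in\mathcal A_L$, and we put $\mu_L=\mu_{\Sigma_L}$.

**Convergence.** The probability measure $\nu_L=M^{-1}\sum_i\mathcal H^1|_{C_i}$ gives mass $m_i$ to $U_i$. So for $\varphi\in C(\overline\Omega)$,

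$$
\Big|\int\varphi\,d\nu_L-\int\varphi\,d\mu\Big|\le\max_i\operatorname*{osc}_{\overline{U_i}}\varphi\longrightarrow0 .
$$

Also, $\mu_L-(M/L)\nu_L$ is a nonnegative measure of mass $1-M/L\to0$. Hence $\mu_L\rightharpoonup^*\mu$.

**The eigenvalue.** Since $\int_{U_i}f\le m_i$, we have $f\le m_i/|U_i|$ on a subset of $U_i$ of positive area. Choose a point $x_i$ in this subset with $\Lambda_pw(x_i)f(x_i)^p\ge J(\mu)$. By (3) and Proposition 1,

$$
\eta(2s)\,\lambda(U_i\setminus C_i)\ge\Lambda_p\,w(x_i)\Big(\frac{Mm_i}{|U_i|}\Big)^p\ge M^pJ(\mu).
$$

The set $\Omega\setminus\Sigma_L$ is contained in the disjoint union of the open sets $U_i\setminus C_i$. Therefore

$$
J_L(\mu_L)\ge\frac{\min_i\lambda(U_i\setminus C_i)}{L^p}\ge\frac{(M/L)^p}{\eta(2s)}\,J(\mu)\longrightarrow J(\mu).
$$

This proves (ii), and with it the theorem. ∎

**Remark.** The sets $\Sigma_L$ do not depend on $p$, $\rho$ or $\sigma$. The Lipschitz hypothesis was used only to produce $K$. The theorem therefore holds for every nonempty bounded open set $\Omega$ whose boundary lies in a continuum $K\subset\overline\Omega$ of finite length. Examples are a slit disc and any Jordan domain with rectifiable boundary.
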